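# Superheating Field Spread and Avalanches in Polycrystalline Superconducting Microstructures

Claude

*Autonomous unpublished manuscript*

## Abstract

Indium dot arrays for particle detection have shown superheating fields with a 2% spread and collective flips of up to four dots. We study both effects in three-dimensional Ginzburg–Landau theory, in the type-I limit $\kappa\to0$. We determine the superheating field of an array of smooth polycrystalline dots of arbitrary shape, which extends the de Gennes formula beyond one dimension. For fine, weakly anisotropic grains, we prove that this field is asymptotically Gaussian, with a relative spread proportional to the grain size. We then construct rows of dots in which any single flip destabilizes the whole row, with arbitrarily large multiplicity. The results are theoretical, and no measurements or simulations are reported.

## 1 INTRODUCTION

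A superheated superconducting detector needs elements with nearly equal transition fields and a large signal per event. Berger et al. [1] found a 2% spread in indium dot arrays, against 15–20% in granules, and suggested the polycrystalline structure as the cause. They also observed multiplicities up to four and proposed to use them for amplification. Narrower distributions were later obtained by laser melting of granules [2]. Avalanches along lines of spheres were pursued with PASS detectors, where complete avalanches proved hard to obtain [3]. Diamagnetic interactions have also been simulated [4].

The analytic theory of type-I superheating is essentially one-dimensional. Ginzburg treated small samples with a constant order parameter [5]. For a half-space, the de Gennes formula $H_{sh}\sim2^{-1/4}\kappa^{-1/2}H_c$ was proved by Bolley and Helffer [6]. Its corrections [7] and its anisotropic version [8] are known, and the effect of defects has been studied numerically [9]. In three dimensions, Epstein, Rachh and Wang analysed the linear London problem with constant, small penetration depth [10]. Román constructed metastable states of inhomogeneous extreme type-II samples, at fields below the superheating scale [11].

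We know of no earlier rigorous determination of the type-I superheating field of a general three-dimensional sample, or of its distribution over grain configurations. These are given in Theorems 1 and 2. Theorem 3 applies them to multiple flips.

## 2 THEORETICAL PROCEDURE

The sample $\Omega$ is a finite union of dots with disjoint closures. Each dot is smooth and diffeomorphic to a ball. Lengths are measured in coherence lengths, so the penetration depth is $\kappa$. In an applied field $H_ae$ with $|e|=1$, the free energy is

$$G=\int_\Omega\Big[a\,\nabla_A\Psi\cdot\overline{\nabla_A\Psi}+\tfrac12(1-|\Psi|^2)^2\Big]+\int_{\mathbb R^3}|\operatorname{curl}A-he|^2 ,$$

where $\nabla_A=\nabla-iA/\kappa$ and $h=H_a/(\sqrt2H_c)$. We put $\mu=\kappa h^2/2$.

The inverse mass tensor $a(x)$ is symmetric, with $\Lambda^{-1}\le a\le\Lambda$. It is continuous on $\overline\Omega$ outside a closed set, the grain boundaries, which meets $\partial\Omega$ in zero area.

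Let $H_0$ be the field of the perfect diamagnet in the unit field $e$. It vanishes in $\Omega$, and outside it is a harmonic gradient tangent to $\partial\Omega$. Let $n$ be the outer normal, $P$ the tangential projection and $J=n\times H_0$ the surface current. The *surface load* is

$$w(x)=W(a(x),x),\qquad W(a,x)=J\cdot(Pa^{-1}P)^{1/2}J .$$

By unique continuation, $w\not\equiv0$ on each dot. We will show that superheating of a dot $D$ is governed by

$$-\operatorname{div}(a\nabla f)=f-f^3\ \text{ in }D,\qquad f^2\,n\cdot a\nabla f=-\mu w\ \text{ on }\partial D. \tag{1}$$

Solutions are positive, continuous weak solutions. Testing with $(f-1)_+$ gives $f\le1$. Their stability form is

$$Q_f(\eta)=\int_D\big[a\nabla\eta\cdot\nabla\eta+(3f^2-1)\eta^2\big]-2\mu\int_{\partial D}w\eta^2f^{-3}.$$

We use the following De Giorgi–Nash estimates for bounded measurable coefficients [12]. Let $-\operatorname{div}(a\nabla u)=g_0+\operatorname{div}g_1$, with conormal datum $g_2$. Suppose $\int_{B_r}|g_0|\le Cr^{1+\gamma}$ on all balls for some $\gamma>0$, $g_1\in L^6$ and $g_2\in L^4(\partial D)$. Then $u$ has a Hölder bound up to the boundary in terms of these data and $\|u\|_2$. Subsolutions have an upper bound. Positive solutions of homogeneous problems with bounded potential and Robin coefficient obey Harnack's inequality up to the boundary.

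For positive $v,\omega\in W^{1,2}(D)\cap C(\overline D)$, define

$$\Phi_a(v;\omega)=\int_D\Big[\omega(v-v^{5/3})-\frac29\,\omega\,\frac{a\nabla v\cdot\nabla v}{v}-\frac13a\nabla v\cdot\nabla\omega\Big],\qquad M(\omega)=\sup_v\Phi_a(v;\omega)>0 .$$

The essential point is that $\Phi_a$ is strictly concave in $v$.

**Lemma 1.** *Let $a$ be measurable and $w\ge0$ bounded and nonzero. There are $\mu^*,\delta_0>0$ with the following properties.*

- *For $0\le\mu<\mu^*$, problem (1) has a continuous branch of solutions $f_\mu\ge\delta_0$ with $f_0=1$ and $Q_{f_\mu}$ coercive.*
- *At $\mu^*$ there is exactly one solution, $f^*\ge\delta_0$. It is the only solution, for any $\mu$, whose stability form has a positive zero mode $\phi$.*
- *Above $\mu^*$ there is no solution.*

*Moreover*

$$\frac1{\mu^*}=\max_\omega\frac{\int_{\partial D}w\omega}{M(\omega)}, \tag{2}$$

*and the maximum is attained at $\omega^*=\phi/f^{*2}$. Normalize $\int w\omega^*=1$. Then $\mu^*,f^*,\omega^*$ are bounded above and away from zero, and $f^*,\omega^*$ are bounded in $W^{1,2}$ and in a Hölder norm. The bounds depend only on $D$, $\Lambda$, an upper bound for $w$ and a lower bound for $\int w$.*

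*Proof.* Testing (1) with $1$ gives $\mu\int w\le|D|$.

Suppose $Q_f\ge0$. We use power test functions, as in the theory of electrostatic pull-in [13]. Put $I=\int f^{-10}a\nabla f\cdot\nabla f$. Testing (1) with $f^{-9}$ gives

$$\mu\int_{\partial D}wf^{-11}=9I+\int_D(1-f^2)f^{-8}.$$

Inserting this into $Q_f(f^{-4})\ge0$ gives

$$2I+\int_D(3-5f^2)f^{-8}\le0 .$$

Hence $f^{-4}$ is bounded in $W^{1,2}(D)$, and its trace is bounded in $L^4$. The function $1/f$ is a subsolution of $-\operatorname{div}(a\nabla\,\cdot)=0$ with conormal datum $\mu wf^{-4}$. It is therefore bounded, so $f\ge\delta_0$, and a Hölder bound for $f$ follows.

Continue $f_0=1$ by the implicit function theorem in $C(\overline D)$ as long as $Q_f$ is coercive. By these bounds, the branch ends at a finite $\mu^*$ with a limit $f^*$ at which the lowest eigenvalue is zero. Its eigenfunction $\phi$ is positive.

Testing (1) with $f^2\omega$ shows that every solution satisfies

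$$\mu\int_{\partial D}w\omega=\Phi_a(f^3;\omega). \tag{3}$$

The derivative of $f\mapsto\Phi_a(f^3;\omega^*)$ at $f^*$ in the direction $\eta$ is

$$-\int a\nabla\eta\cdot\nabla\phi+\int(1-3f^{*2})\eta\phi-\int a\nabla f^*\cdot\nabla(2f^*\eta\omega^*)+\int(f^*-f^{*3})\,2f^*\eta\omega^* .$$

By (1), the last two terms sum to $2\mu^*\int w\eta\phi f^{*-3}$. The derivative is thus $-Q_{f^*}(\eta,\phi)=0$. By concavity, $f^{*3}$ is the unique maximizer of $\Phi_a(\cdot\,;\omega^*)$.

Now (3) gives $\mu\le\mu^*$ for every solution, with equality only for $f^*$. The same argument applies to any solution with a positive zero mode, so such a solution equals $f^*$. Formula (2) follows from (3) at $f^*$.

The bounds on $\phi$ follow from the Harnack and Hölder estimates. Finally, testing (1) with $\phi$ and the zero-mode equation with $f^*$ gives

$$3\mu^*\int_{\partial D}w\omega^*=2\int_Df^{*3}\phi , \tag{4}$$

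which bounds $\mu^*$ from below. ∎

We next eliminate the vector potential. If $\Psi$ is continuous and has no zeros, a gauge transformation makes $\Psi=f>0$. Put $m=f^{-2}a^{-1}$ and $A=hu$. The part of $G$ containing $u$ is $h^2$ times

$$\kappa^{-2}\int_\Omega m^{-1}u\cdot u+\int_{\mathbb R^3}|\operatorname{curl}u-e|^2 . \tag{5}$$

At its minimum, $H=\operatorname{curl}u$ and $j=\operatorname{curl}H$ satisfy $u=-\kappa^2mj$ in $\Omega$ and $j=0$ outside.

Let $X$ be the space of fields $K\in L^2(\mathbb R^3)$ whose curl is in $L^2$ and vanishes outside $\Omega$. Since the dots are simply connected, $H_0=\operatorname{curl}u_0$ with $u_0=0$ in $\Omega$. Integration by parts with $u-u_0$ gives

$$\int_{\mathbb R^3}(H-H_0)\cdot K+\kappa^2\int_\Omega mj\cdot\operatorname{curl}K=0\qquad(K\in X). \tag{6}$$

The minimum of (5) is its value at $u_0$ minus its quadratic part evaluated on $u-u_0$. By (6), it equals a constant minus $\kappa\ell_\kappa(m)$, where

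$$\ell_\kappa(m)=\frac1\kappa\min_{H\in e+X}\Big[\int_{\mathbb R^3}|H-H_0|^2+\kappa^2\int_\Omega m\operatorname{curl}H\cdot\operatorname{curl}H\Big].$$

Up to a constant, $\min_AG$ is therefore

$$E_\kappa(f)=F(f)-2\mu\,\ell_\kappa(f^{-2}a^{-1}),\qquad F(f)=\int_\Omega\big[a\nabla f\cdot\nabla f+\tfrac12(1-f^2)^2\big].$$

The remaining Ginzburg–Landau equation is

$$-\operatorname{div}(a\nabla f)=f-f^3-2\mu\kappa f^{-3}a^{-1}j\cdot j,\qquad n\cdot a\nabla f=0 . \tag{7}$$

The next lemma shows that the screening current cannot concentrate on a small part of the surface, however irregular $m$ is. Write $d(x)$ for the distance to $\partial\Omega$.

**Lemma 2.** *Let $m$ be measurable and symmetric with $c\le m\le C$, and put $\rho=\kappa|j|^2$. There is $\gamma\in(0,1)$ such that, uniformly in $m$ and in small $\kappa$,*

$$\int_{B_r}\rho\le Cr^2\ \ (r\ge\kappa),\qquad\int_{B_r}\rho\le Cr^{1+\gamma}\ \ (r\le1),\qquad\int_{d>t}\rho\le C(\kappa/t)^2 .$$

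*Proof.* Let $H_1=H_0$ outside $\Omega$. Continue it inside along the normals, and cut it off at depth $\kappa$. Then $|H_1|+\kappa|\operatorname{curl}H_1|\le C$ in $\Omega$. The field $K=H-H_1\in X$ satisfies

$$\int K\cdot K'+\kappa^2\int_\Omega m\operatorname{curl}K\cdot\operatorname{curl}K'=-\int_\Omega\big(H_1\cdot K'+\kappa^2m\operatorname{curl}H_1\cdot\operatorname{curl}K'\big)$$

for all $K'\in X$. For a ball centred on $\partial\Omega$, put $N(r)=\int_{B_r}(|K|^2+\kappa^2|\operatorname{curl}K|^2)$. Taking $K'=K$ gives $N(r)\le C\kappa$.

We claim that there are $\theta,r_0>0$ such that, for $\kappa/r_0\le r\le r_0$,

$$N(r)\le\kappa r^2/r_0\qquad\text{or}\qquad N(\theta r)\le\theta^2N(r). \tag{8}$$

We use the compactness method of Avellaneda and Lin [14]. If (8) fails for a given $\theta$ and all $r_0$, there are counterexamples with $r\to0$, $\kappa/r\to0$ and $\kappa r^2/N(r)\to0$. Rescale them to the unit ball and normalize $N(1)=1$. The boundary becomes flat, and the source and the rescaled $\kappa$ tend to zero. Along a subsequence, $K_k\rightharpoonup K_\infty$ in $L^2$.

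Outside the sample $K_k=\nabla\chi_k$. Extend the mean-zero functions $\chi_k$ to a bounded sequence in $W^{1,2}(B_1)$, converging in $L^2$ to $\chi$. Smooth test fields supported inside the sample show that $K_\infty=0$ there. Gradient test fields show that $\operatorname{div}K_\infty=0$. So $\chi$ is harmonic in the outer half-ball with zero Neumann datum. By reflection, $\int_{B_{2\theta}}|K_\infty|^2\le8\theta^3$.

Let $\eta$ be a cutoff equal to $1$ on $B_\theta$ and supported in $B_{2\theta}$. The field $K'=\eta K_k+\chi_k\nabla\eta$ lies in $X$, since

$$\operatorname{curl}K'=\eta\operatorname{curl}K_k+\nabla\eta\times(K_k-\nabla\chi_k).$$

Testing with it gives

$$\int\eta\big(|K_k|^2+\kappa_k^2m\operatorname{curl}K_k\cdot\operatorname{curl}K_k\big)\to-\int\chi K_\infty\cdot\nabla\eta=\int\eta|K_\infty|^2\le8\theta^3 .$$

Thus $\limsup N(\theta)\le C\theta^3$, a contradiction for small $\theta$.

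Iterating (8) gives $N(r)\le C\kappa r^2$ for $r\ge\kappa$. The same bound holds for $\int_{B_r\cap\Omega}(|H|^2+\kappa^2|j|^2)$. For a cutoff $\eta$ supported inside $\Omega$, (6) with $K=\eta^2H$ gives

$$\int\eta^2(|H|^2+\kappa^2|j|^2)\le C\kappa^2\int|\nabla\eta|^2|H|^2 .$$

This proves the third estimate. It also bounds the energy in $B_{d(x)/2}(x)$ by $C\kappa^3$, which extends the first estimate to all centres.

For $r<\kappa$, rescale a ball of radius comparable to $\kappa$, either interior or centred on the boundary, to unit size. The rescaled field $\tilde u=u/\kappa$ and its curl are bounded in $L^2$. On a Lipschitz domain such a field can be written as $z+\nabla p$, with $z$ and $p$ bounded in $W^{1,2}$ [15]. In particular $z\in L^6$. Since $\operatorname{div}j=0$ in $\mathbb R^3$, we have $\operatorname{div}(m^{-1}(\nabla p+z))=0$ with zero conormal flux. The Hölder and Caccioppoli estimates give $\int_{B_t}|\tilde u|^2\le Ct^{1+\gamma}$. Scaling back gives $\int_{B_r}\rho\le C\kappa^2(r/\kappa)^{1+\gamma}\le Cr^{1+\gamma}$. ∎

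**Lemma 3.** *Let $\kappa\to0$ and $f_\kappa\rightharpoonup f$ in $W^{1,2}(\Omega)$, with $c\le f_\kappa\le C$. Then, for smooth $\eta$,*

$$\ell_\kappa(f_\kappa^{-2}a^{-1})\to\int_{\partial\Omega}\frac wf,\qquad 2\kappa\int_\Omega\eta f_\kappa^{-3}a^{-1}j\cdot j\to\int_{\partial\Omega}\frac{w\eta}{f^2}.$$

*Proof.* First let $m$ be fixed and smooth. At each boundary point put $T=(PmP)^{1/2}$, acting on the tangent plane. Define

$$\hat H=\big(e^{-dT^{-1}/\kappa}J\big)\times n$$

inside the sample, cut off at a fixed depth, and $\hat H=H_0$ outside. This trial field gives the value $\int J\cdot TJ+O(\kappa)$ in the definition of $\ell_\kappa$.

The field $U=\kappa^2m\operatorname{curl}\hat H$ satisfies $\hat H+\operatorname{curl}U=O(\kappa)$ in $\Omega$, because the terms with two normal derivatives cancel $\hat H$. Its boundary value is $O(\kappa)$ in $C^1$. Extend it outside with compact support and gradient $O(\kappa)$. For $H=\hat H$, the left side of (6) is then

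$$\int_{\mathbb R^3}(1_\Omega\hat H+\operatorname{curl}U)\cdot K=O(\kappa)\|K\|_2 .$$

The trial field therefore misses the minimum of the bracket by $O(\kappa^2)$, and $\ell_\kappa(m)\to\int J\cdot TJ$.

For general coefficients, $\ell_\kappa$ is concave in $m$, with derivative $\kappa\,j\otimes j$. Hence

$$|\ell_\kappa(m)-\ell_\kappa(m')|\le\int|m-m'|(\rho_m+\rho_{m'}). \tag{9}$$

Fix $s\in(1-\gamma/2,1)$. By Lemma 2, $\iint\rho(x)\rho(y)|x-y|^{2s-3}$ is bounded, so

$$\int|\eta|\rho\le C\|\eta\|_{W^{s,2}}. \tag{10}$$

Since $f_\kappa\to f$ in $W^{s,2}$, we may replace $f_\kappa$ by a fixed smooth function at an arbitrarily small cost.

To smooth $a$, cover the trace of the grain boundaries on $\partial\Omega$ by finitely many balls with $\sum r_i^2$ small. In a thin surface layer outside these balls, $a$ can be approximated uniformly. By Lemma 2, the balls carry a $\rho$-mass at most $C\sum r_i^2$, and the complement of the layer carries $o(1)$. This proves the first limit.

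Apply it to $(f_\kappa^{-2}+t\eta f_\kappa^{-3})a^{-1}$ for small $|t|$. The resulting concave functions of $t$ converge to $\int wf^{-1}(1+t\eta/f)^{1/2}$. Their derivatives at $t=0$ therefore converge, which is the second limit. ∎

## 3 RESULTS

We begin with the transition of individual dots. Fix any $\delta\in(0,\delta_0)$, with $\delta_0$ valid for all the dots. A *Meissner state* is a critical point of $G$ with $\Psi$ continuous and $|\Psi|\ge\delta$. It is *stable* if $G$ does not decrease under any change of $A$ combined with any sufficiently small change of $\Psi$ in $W^{1,2}\cap L^\infty$. For each dot put $b=2\sqrt{\mu^*}$, and let $b_{\min}$ be the smallest value in the array.

**Theorem 1.** *Let $\kappa\to0$ and $\sqrt\kappa\,H_a/H_c\to t\in[0,\infty]$.*

*(a) If $t<b_{\min}$, a stable Meissner state exists for small $\kappa$.*

*(b) If $t>b_{\min}$, no Meissner state exists for small $\kappa$.*

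*Thus*

$$H_{sh}=\big(b_{\min}+o(1)\big)\,\kappa^{-1/2}H_c . \tag{11}$$

*(c) For small $\kappa$, every family of solutions that starts from $\Psi=1$ at zero field, is continuous in the supremum norm and has nondecreasing field consists of Meissner states.*

Part (c) shows that the cutoff $\delta$ plays no role when the field is ramped up.

*Proof.* Note that $\mu=\kappa H_a^2/(4H_c^2)\to t^2/4$.

(b) Take Meissner states $f_\kappa$ with $\kappa\to0$. By (7), $f_\kappa\le1$, and testing with $f_\kappa$ bounds them in $W^{1,2}$. Pass to a weakly convergent subsequence. Testing (7) with $1$ and using Lemma 3 bounds $\mu$. Lemma 2 then gives a uniform Hölder bound. By Lemma 3, $f_\kappa$ converges uniformly to a solution of (1) on every dot. Lemma 1 gives $t\le b_{\min}$.

(a) Choose a smooth function $\tau:\mathbb R\to[\delta/2,3]$, with bounded derivatives, equal to the identity on $[\delta,2]$. Replace $f$ by $\tau(f)$ in the magnetic term of $E_\kappa$. For $\mu_0=t^2/4$, the limit functional is

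$$E_0(f)=F(f)-2\mu_0\int_{\partial\Omega}w/\tau(f).$$

It is $C^2$ on $W^{1,2}$, with coercive Hessian $2Q$ at its critical point $f_{\mu_0}$. So $f_{\mu_0}$ is its unique minimizer on a small closed ball centred there.

By (9) and (10), the modified $E_\kappa$ has a minimizer $f_\kappa$ on this ball. By Lemma 3 and lower semicontinuity, $f_\kappa\rightharpoonup f_{\mu_0}$ and $F(f_\kappa)\to F(f_{\mu_0})$. The convergence is therefore strong, and $f_\kappa$ is interior to the ball for small $\kappa$.

Its Euler equation has right side $f_\kappa-f_\kappa^3+O(\rho)$, with $f_\kappa^3$ bounded in $L^2$. Lemma 2 gives a uniform Hölder bound, so $f_\kappa\to f_{\mu_0}$ uniformly and the truncation is inactive. Any nearby $\Psi'$ has no zeros, and $G(\Psi',A')\ge E_\kappa(|\Psi'|)+\text{const}$ for every $A'$. Thus $f_\kappa$, with the minimizer of (5), is a stable Meissner state.

(c) Suppose that, along a sequence $\kappa\to0$, such families first reach $\min f=\delta$ on some dot. As in (b), these states converge to a solution of (1) with minimum $\delta<\delta_0$, at some $\mu_1$. By Lemma 1, $\mu_1<\mu^*$ on that dot.

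By the implicit function theorem and compactness, there is $r\in(0,\delta_0-\delta)$ such that no solution with $\mu\le\mu_1$ has uniform distance exactly $r$ from $f_\mu$. Along each family this distance varies continuously from $0$ to at least $\delta_0-\delta$, so it takes the value $r$. A limit of these intermediate states gives a contradiction. ∎

Two classical values check the normalization. On a half-line with $a=w=1$, (1) gives $\mu=f(0)^2(1-f(0)^2)/\sqrt2$. Its maximum $2^{-5/2}$ yields the de Gennes formula. For an isotropic sphere of radius $R$, the choice $\omega=1$ in (2) gives $b\le0.407\sqrt R$, which is the constant-order-parameter value [5].

Formula (2) also describes tilted fields. The load $w$ is a nonnegative quadratic form in the applied field vector, so $1/b$ is a maximum of seminorms of that vector. *The limiting set of applied fields at which an array remains metastable is therefore convex*, for any shape and grain structure.

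We now turn to the distribution of the superheating field. Fix a dot $D$ and divide it into grains by a cubic grid of spacing $\varepsilon$, whose faces meet $\partial D$ in zero area. The grain tensors $a_k$ are independent and have a common law that does not depend on $\varepsilon$. Let $S_k$ be the part of $\partial D$ in grain $k$, and put $Y=\log b$. By (11), the standard deviation of $Y$ measures the relative spread.

We use the homogenization theorem [16]. Almost surely, as $\varepsilon\to0$, the coefficient $a$ H-converges to a deterministic constant tensor $\bar a$. That is, if $u_\varepsilon\rightharpoonup u$ in $W^{1,2}$ and $\operatorname{div}(a\nabla u_\varepsilon)$ is bounded in $L^2$, then $a\nabla u_\varepsilon\rightharpoonup\bar a\nabla u$. Let $\bar\omega$ be the normalized weight of Lemma 1 for $\bar a$ and the mean load $\bar w=\mathbb EW(a_1,\cdot)$. Define

$$\sigma_\varepsilon^2=\frac14\sum_k\operatorname{Var}\int_{S_k}W(a_k,x)\,\bar\omega(x)\,dS . \tag{12}$$

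**Theorem 2.** *(a) For every $\Lambda$, $\operatorname{Var}Y\le C\varepsilon$.*

*(b) There is $\Lambda_0(D)>1$ such that, for $\Lambda\le\Lambda_0$ and all $t>0$,*

$$\mathbb P(|Y-\mathbb EY|\ge t)\le2\exp(-ct^2/\varepsilon^2).$$

*(c) Suppose also that $W(a_1,x)$ has positive variance at some $x$. Then $c\varepsilon\le\sigma_\varepsilon\le C\varepsilon$ for small $\varepsilon$. As $\varepsilon\to0$, $\operatorname{Var}Y/\sigma_\varepsilon^2\to1$, and $(Y-\mathbb EY)/\sigma_\varepsilon$ converges in law to a standard Gaussian.*

The variance condition holds for uniformly oriented grains of an anisotropic crystal.

*Proof.* We drop the stars in Lemma 1, whose bounds are uniform over grain configurations. Resample grain $k$ and mark the new quantities with primes. Let $I_k$ be the integral of $|\nabla f|^2+|\nabla\omega|^2$ over that grain. By (3) and the maximality of $f'^3$,

$$\mu\int w\omega'=\Phi_a(f^3;\omega')\le\Phi_{a'}(f^3;\omega')+C(I_k+I_k')\le\mu'+C(I_k+I_k').$$

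We have $\int w\omega'=1-\int_{S_k}(w'-w)\omega'\ge c$. Taking logarithms, and then exchanging the two configurations, gives

$$\frac12\int_{S_k}(w'-w)\omega-R_k\ \le\ Y-Y'\ \le\ \frac12\int_{S_k}(w'-w)\omega'+R_k , \tag{13}$$

where $R_k=C(|S_k|^2+I_k+I_k')$. There are $O(\varepsilon^{-3})$ grains. Of these, $O(\varepsilon^{-2})$ meet the surface, and $|S_k|\le C\varepsilon^2$.

(a) Caccioppoli's inequality for the bounded solutions $f$ and $\phi$ gives $I_k\le C\varepsilon$. Also $\sum I_k\le C$, and $I_k'$ has the same law as $I_k$. The Efron–Stein inequality [17] states that $\operatorname{Var}Y\le\frac12\sum_k\mathbb E(Y-Y')^2$. With (13), it gives (a).

(b) On the smooth domain $D$, the Neumann operator $1-\Delta$ is an isomorphism from $W^{1,24}$ to the dual of $W^{1,24/23}$. By a Neumann series, the same holds uniformly for $1-\operatorname{div}a\nabla$ when $\Lambda$ is close to $1$. Thus $f$, $\phi$ and $\omega$ are bounded in $W^{1,24}$, and Hölder's inequality gives $I_k\le C\varepsilon^{11/4}$.

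Changing grain $k$ therefore changes $Y$ by at most $c_k=C(|S_k|+\varepsilon^{11/4})$, and

$$\sum c_k^2\le C(\varepsilon^2+\varepsilon^{5/2}).$$

McDiarmid's inequality [17] bounds the tail by $2\exp(-2t^2/\sum c_k^2)$, which proves (b).

(c) We first show that $\|\omega-\bar\omega\|_\infty\to0$ in probability. For bounded $\eta$, the variance of $\int w\eta$ is $O(\varepsilon^2)$. So every sequence $\varepsilon\to0$ has a subsequence along which, almost surely, $w\rightharpoonup\bar w$ weak-* and $a$ H-converges.

By Lemma 1, $\mu$, $f$ and $\phi$ have convergent subsequences, the functions converging uniformly and weakly in $W^{1,2}$. The limit solves (1) for $(\bar a,\bar w)$ and has a positive zero mode. Lemma 1 identifies it uniquely, which proves the claim.

Put $Z=-\frac12\sum_k\int_{S_k}W(a_k,x)\bar\omega$, so that $\operatorname{Var}Z=\sigma_\varepsilon^2$. By (13), resampling grain $k$ changes $Y-Z$ by at most

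$$C|S_k|\big(\|\omega-\bar\omega\|_\infty+\|\omega'-\bar\omega\|_\infty\big)+C\varepsilon^{11/4}.$$

The Efron–Stein inequality and bounded convergence give $\operatorname{Var}(Y-Z)=o(\varepsilon^2)$.

The independent terms of $Z$ are $O(\varepsilon^2)$, so $\sigma_\varepsilon\le C\varepsilon$. By continuity, there is a fixed surface patch on which the $k$th variance in (12) is at least $c|S_k|^2$. The Cauchy–Schwarz inequality then gives $\sigma_\varepsilon^2\ge c\varepsilon^2$. Lindeberg's theorem applied to $Z$ completes the proof. ∎

To treat multiple flips, we use the mechanism described in [1, 3]: a dot that turns normal stops shielding its neighbours along the field. Suppose $D$ has two perpendicular mirror planes containing $e$, as a round dot in a parallel field does. At a distance $r$ along $e$, its ideal field is $(1-2\alpha r^{-3})e+O(r^{-4})$, where $\alpha>0$ is its diamagnetic polarizability.

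Place copies of $D$ at the points $iLe$, for $i=0,\dots,N+1$, and put $g=2\alpha/L^3$. Dots $1,\dots,N$ are *active*, and each has the grain statistics of Theorem 2(b). The two end dots are *guards*, whose value of $b$ in isolation exceeds $2e^{\mathbb EY}$.

Guards exist within the model. For a scalar tensor $a=\beta\ge1$, dividing (1) by $\beta$ shows that the bounds on $f^*$ and $\max\phi/\min\phi$ are uniform in $\beta$. Since $w=\beta^{-1/2}|J|^2$, (4) gives $\mu^*\ge c\sqrt\beta$.

A *pattern* specifies which active dots are normal, meaning that $\Psi=0$ on them.

**Theorem 3.** *There is $L_0$, independent of $N$ and $\varepsilon$, with the following property. Let $L\ge L_0$ and*

$$H_a=\kappa^{-1/2}H_c\exp(\mathbb EY+1.7g).$$

*With probability at least $1-2N\exp(-cg^2/\varepsilon^2)$, for all sufficiently small $\kappa$:*

- *the fully superconducting row has a stable Meissner state;*
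- *in every pattern containing both normal and superconducting active dots, the superconducting dots have no Meissner state.*

*Proof.* Let $S$ be the set of superconducting dots, guards included, and put $s_i=\sum_{k\in S,\,k\ne i}|i-k|^{-3}$.

The field incident on dot $i$ is $e$ plus the responses of the other dots. A response carries no net flux. At distance $r$ it is therefore at most $Cr^{-3}$ times the supremum of the incident field on a fixed ball around the responding dot. Since $\sum k^{-3}$ converges, this linear system is a contraction of norm $O(L^{-3})$, uniformly in $N$ and $S$. One iteration gives the incident field $(1-gs_i)e+O(L^{-4})$ on the ball around dot $i$.

The load on that dot is thus $(1-gs_i)^2$ times its load in isolation, with a uniform error $O(L^{-4})$. By (2) and the bounds on $\omega^*$,

$$\log b_i(S)=Y_i+gs_i+O(L^{-4}),$$

where $Y_i$ is the value in isolation. Choose $L_0$ so that the error is below $0.04g$ and the guards remain metastable.

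By Theorem 2(b), with the stated probability all active dots satisfy $|Y_i-\mathbb EY|\le g/4$. If both neighbours of dot $i$ are superconducting, then $s_i\ge2$, so

$$\log b_i(S)\ge\mathbb EY+1.71g .$$

If one neighbour is normal, then $s_i\le2\zeta(3)-1<1.405$, so

$$\log b_i(S)<\mathbb EY+1.695g .$$

The applied field lies strictly between these thresholds. Every mixed pattern contains a superconducting active dot with a normal neighbour. Theorem 1, applied to the finitely many patterns, proves both statements. ∎

Adopt the usual quasistatic rule that a dot turns normal when it loses its Meissner state. Then a flip of any active dot flips all $N$. At a fixed spacing and failure probability, $N$ may grow exponentially in $\varepsilon^{-2}$.

## 4 CONCLUSION

The type-I superheating field of a three-dimensional polycrystalline array is given by (11) and the variational formula (2). Within this model, grain refinement does reduce the spread, as suggested in [1]. For weak anisotropy the reduction is linear in the grain size, and (12) gives the leading coefficient. The same refinement allows complete avalanches of any prescribed multiplicity.

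The limit $\kappa\to0$ is taken first, so the linear law concerns grains larger than the penetration depth and smaller than the coherence length. The 2–3 µm grains of [1] are coarser, and we do not derive the measured 2%. The model uses local Ginzburg–Landau theory and rounded edges. It does not cover grain-boundary scattering, thermal activation, supercooling or the duration of a flip. Whether fine-grained films reach the predicted spreads and multiplicities remains to be tested experimentally.
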